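\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\title{Beta-gamma algebra identities for finite Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\eqlaw{\stackrel{\mathcal L}{=}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\E{{\mathbb E}}
\def\Fc{{\mathcal F}}
\def\Pc{{\mathcal P}}
\def\afrak{{\mathfrak a}}
\def\ii{{\bf i}}
\def\jj{{\bf j}}
\def\trop{{\rm trop}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\maketitle

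\begin{abstract}
Lusztig's changes of charts on a totally positive variety preserve products of gamma laws indexed by the positive roots. They tropicalize to identities between exponential variables, and these hold for every finite Coxeter group. We answer Chhaibi's question of whether such identities can be lifted back to gamma variables when there is no Lie group.

We construct real-analytic liftings for all finite Coxeter groups, by one formula which returns Lusztig's maps for Weyl groups. We then prove that subtraction-free liftings exist only for Weyl groups, even if arbitrary real exponents are allowed. The obstruction is arithmetic: a subtraction-free identity between gamma variables remains true on the smallest rational subspace containing its parameters.

We also extend Lukacs' theorem to all Lie types: independence in every chart characterizes the gamma laws, with no regularity assumption.
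\end{abstract}

\tableofcontents

\section{Introduction}

Let $W$ be a finite Coxeter group, with open Weyl chamber $C$ and longest element $w_0$. A reduced word $\ii$ of $w_0$ lists the positive coroots in a definite order $\beta_1^\vee,\dots,\beta_\ell^\vee$. To every $\mu\in C$ it therefore attaches a vector of independent gamma variables, with parameters $\langle\beta_k^\vee,\mu\rangle$.

Suppose that $W$ is the Weyl group of a semi-simple group $G$. Reduced words then index Lusztig's charts on the totally positive part of a maximal unipotent subgroup. By computing the exit law of a hypoelliptic Brownian motion, Chhaibi \cite{Chh} proved that a change of charts sends the gamma vector of one word to the gamma vector of the other, for all $\mu$ at once. In type $A_2$ this is the classical beta-gamma identity. After tropicalization, the changes of charts become piecewise linear and the gamma variables become exponential.

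The exponential identities do not need $G$. The path model of Biane, Bougerol and O'Connell \cite{BBO1,BBO2} produces them for every finite Coxeter group, including $H_3$, $H_4$ and all dihedral groups. Chhaibi asked whether they can be made explicit and lifted to gamma identities in that generality \cite[Question 6.2]{Chh}. He also asked whether independence characterizes the gamma laws outside type $A_2$ \cite[Question 6.1]{Chh}. This paper answers both questions.

The first result, theorem \ref{thm:existence}, is that liftings always exist. They are real-analytic, and they are composed of two maps. One is an explicit subtraction-free map with real exponents, whose tropicalization is the transition map of the path model. The other is a correction given by quadratures. For Weyl groups the correction is the identity, and we recover Lusztig's maps.

The second result, theorem \ref{thm:restriction}, is that no better choice of formula can remove the correction. A geometric lifting is usually required to be subtraction-free. We show that such liftings force $W$ to be crystallographic, whatever real exponents and positive coefficients are used. Among liftings of constant Jacobian, the same obstruction rules out all Noetherian functions, a class which contains the elementary and the classical special functions. Both statements come from theorem \ref{thm:rational}, a general property of the beta-gamma algebra which does not mention Coxeter groups.

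The third result, theorem \ref{thm:lukacs}, is Lukacs' characterization \cite{Luk} in all Lie types.

Let us indicate what is borrowed. The dihedral transition maps of the path model were shown to exist in \cite{BBO2} by an embedding in type $A$, and closed formulas were given there for orders up to $6$. Our subtraction-free map is modelled on the twist of Berenstein and Zelevinsky \cite{BZ}, and its elementary step is a discrete form of the transform of Matsumoto and Yor \cite{MY}. The correction is a Knothe--Rosenblatt rearrangement \cite{Kno,Ros}. The proof of theorem \ref{thm:rational} ends with the residue argument familiar from Ax's work \cite{Ax}; the new point is that a gamma identity cannot be deformed in a way that shifts its invariant monomial. Real exponents in cluster mutations have been studied in \cite{Lam,MO}, and characterizations for two-variable Yang--Baxter maps in \cite{SU,KLPW}.

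\subsection*{Structure of the paper}
Section \ref{sec:main} contains the preliminaries and the statements, with examples in types $A_2$ and $I_2(5)$. In section \ref{sec:transition} we study the subtraction-free map and identify its tropicalization. The liftings are built in section \ref{sec:existence}, and the obstruction is proved in section \ref{sec:rigidity}. Section \ref{sec:lukacs} is devoted to the characterization of gamma laws. The last section lists some open questions.

\section{Main results}
\label{sec:main}

\subsection{Preliminaries}

\paragraph{Coxeter groups:} The group $W$ acts on a Euclidean space $\afrak$, identified with its dual. The simple roots $\alpha_i$ form a basis, $\alpha_i^\vee=2\alpha_i/\langle\alpha_i,\alpha_i\rangle$ and $s_i(x)=x-\alpha_i(x)\alpha_i^\vee$. Conjugate simple reflections have roots of equal length. When $W$ is the Weyl group of $G$, we use the roots of $G$. For a reduced word $\ii=(i_1,\dots,i_\ell)$, put
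$$\beta^\vee_{\ii,k}=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}^\vee,\qquad b_\ii(\mu)=\big(\langle\beta^\vee_{\ii,k},\mu\rangle\big)_{k},\qquad \wt_\ii(t)=\sum_k\beta^\vee_{\ii,k}\log t_k .$$
We call $\wt_\ii(t)$ the weight of $t\in\R_{>0}^\ell$, and $i_k$ the colour of the $k$-th coordinate. Any two reduced words of $w_0$ are joined by a chain of braid moves.

In the dihedral group of order $2m$ we always write $\ii=(1,2,1,\dots)$ and $\ii'=(2,1,2,\dots)$, and we abbreviate $\beta_k^\vee=\beta^\vee_{\ii,k}$. Then $\beta^\vee_{\ii',k}=\beta^\vee_{m+1-k}$. With $\lambda_1=-\alpha_1(\alpha_2^\vee)$ and $\lambda_2=-\alpha_2(\alpha_1^\vee)$, one has
\begin{equation}\label{eq:recurrence}
\beta^\vee_{k-1}+\beta^\vee_{k+1}=\lambda_{i_k}\beta^\vee_k\quad(1<k<m),\qquad \lambda_1\lambda_2=4\cos^2\frac{\pi}{m}.
\end{equation}

\paragraph{Gamma vectors:} For $a,t\in\R_{>0}^n$, write $t^a=\prod t_k^{a_k}$, $|t|=\sum t_k$, $dt/t=\prod dt_k/t_k$ and $\Gamma(a)=\prod\Gamma(a_k)$. The random vector $\gamma_a$ has law $\Gamma(a)^{-1}t^ae^{-|t|}\,dt/t$. The Jacobian of a map $p=R(t)$ is always the logarithmic one, $J=\det(\partial\log p_j/\partial\log t_k)$.

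\paragraph{Total positivity:} Let $G$ be simply connected, with opposite unipotent subgroups $U$ and $N$, one-parameter subgroups $x_i\subset U$ and $y_i\subset N$, and Borel subgroup $B^+\supset U$. For a reduced word $\ii$ of $w_0$, the map $x_\ii(t)=x_{i_1}(t_1)\cdots x_{i_\ell}(t_\ell)$ is injective on $(\C^*)^\ell$. It is a diffeomorphism from $\R_{>0}^\ell$ onto an open subset $U_{>0}$ of $U(\R)$ which does not depend on $\ii$ \cite{Lus,BZ}. The $t_k$ are the Lusztig parameters. The transition maps $R_{\ii,\ii'}=x_{\ii'}^{-1}\circ x_\ii$ are subtraction-free, and they are unchanged if $x_i$ is replaced by $y_i$. By \cite[Proposition 2.20]{Chh},
\begin{equation}\label{eq:chhaibi}
R_{\ii,\ii'}\big(\gamma_{b_\ii(\mu)}\big)\eqlaw\gamma_{b_{\ii'}(\mu)}\qquad(\mu\in C).
\end{equation}

\paragraph{Tropicalization:} For a positive function or map $f$ on $\R_{>0}^n$, put $f_h(u)=-h\log f(e^{-u/h})$, componentwise. We call $f$ \emph{subtraction-free} if it is built from the coordinates and positive constants by sums, products and powers with arbitrary \emph{real} exponents. By induction on the expression, $f_h=[f]_\trop+O(h)$ uniformly on $\R^n$. Here $[f]_\trop$ is obtained by turning sums into minima, products into sums, powers into multiples and constants into $0$.

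\paragraph{Paths:} A path is a continuous map $\eta:[0,T]\to\afrak$, with any starting point. Define
$$\Fc_i\eta(t)=\eta(t)-\Big(\inf_{s\geq t}\alpha_i(\eta(s))-\inf_{s\geq0}\alpha_i(\eta(s))\Big)\alpha_i^\vee .$$
Given a reduced word $\ii$, put $\eta_k=\Fc_{i_k}\cdots\Fc_{i_1}\eta$ and
$$u_\ii(\eta)=\Big(-\inf_{0\leq s\leq T}\alpha_{i_k}(\eta_{k-1}(s))\Big)_k .$$
The following consequence of \cite{BBO2} is proved in section \ref{sec:paths}.

\begin{proposition}\label{prop:rho}
For reduced words $\ii,\ii'$ of $w_0$, there is a unique bijection $\rho_{\ii,\ii'}$ of $\R^\ell$ such that $u_{\ii'}(\eta)=\rho_{\ii,\ii'}(u_\ii(\eta))$ for every path $\eta$. If $u'=\rho_{\ii,\ii'}(u)$, then
$$\sum_ku'_k\beta^\vee_{\ii',k}=\sum_ku_k\beta^\vee_{\ii,k},\qquad \min_ku'_k=\min_ku_k .$$
If the words differ by one braid move, $\rho_{\ii,\ii'}$ acts on the block of that move by the dihedral map, and fixes the other coordinates.
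\end{proposition}

For a Brownian motion with drift $\mu\in C$ and $T=\infty$, the coordinates of $u_\ii$ are independent exponential variables with parameters $b_\ii(\mu)$ (see \cite[Section 5]{BBO2}). Thus $\rho_{\ii,\ii'}$ carries one exponential vector to another. These are the identities to be lifted.

\subsection{Gamma identities without a Lie group}

\begin{definition}
A \emph{lifting} of $\rho_{\ii,\ii'}$ is a diffeomorphism $R$ of $\R_{>0}^\ell$ such that:
\begin{itemize}
\item[(L1)] $R(\gamma_{b_\ii(\mu)})\eqlaw\gamma_{b_{\ii'}(\mu)}$ for every $\mu\in C$;
\item[(L2)] $R_h\to\rho_{\ii,\ii'}$ locally uniformly on $\R_{>0}^\ell$ as $h\to0$.
\end{itemize}
\end{definition}

Since $-h\log\gamma_{ha}$ converges in law to an exponential vector with parameters $a$, a lifting degenerates to the exponential identity.

Let us describe our lifting in the dihedral case. Let $\jj=(j_1,\dots,j_n)$ be an alternating word in $\{1,2\}$ with $n\leq m$. For $v\in\R_{>0}^n$, put $S=v_1+v_3+v_5+\cdots$ and $z_k=(v_1+v_3+\dots+v_k)/S$ for odd $k$. Then set
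\begin{equation}\label{eq:step}
v'_k=v_k\,z_{k-1}^{\lambda_{j_k}}\quad(k\text{ even}),\qquad v'_k=\frac{v_k}{z_kz_{k-2}}\quad(k\geq3\text{ odd}),
\end{equation}
and define recursively
$$\Theta_\jj(v)=\Big(\frac1S,\ \Theta_{(j_2,\dots,j_n)}(v'_2,\dots,v'_n)\Big).$$
We shall see that $\Theta_\jj$ is a bijection of $\R_{>0}^n$ with subtraction-free inverse. For $t\in\R_{>0}^m$ and $v=\Theta_\ii^{-1}(t)$, put
\begin{equation}\label{eq:Phi}
\Phi(t)=\Big(\Theta_{(i_2,\dots,i_m)}(v_2,\dots,v_m),\ \ v_1^{-1}\prod_{k=2}^mv_k^{-\alpha_1(\beta_k^\vee)}\Big).
\end{equation}
Finally, let $\nu_1$ be the measure $e^{-|p|}dp/p$ on $\R_{>0}^m$ and let $\nu_0$ be its image under $\Phi$. Use $(\wt_{\ii'}(p),p_2,\dots,p_{m-1})$ as coordinates. Let $K$ be the increasing triangular map which fixes the weight and sends the conditional law of $(p_2,\dots,p_{m-1})$ under $\nu_0$, given the weight, to its conditional law under $\nu_1$. It is written out in \eqref{eq:H}.

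\begin{thm}[Gamma identities for finite Coxeter groups]\label{thm:existence}
For every dihedral group, $\rho_{\ii,\ii'}=[\Phi]_\trop$, and $K\circ\Phi$ is a real-analytic lifting of $\rho_{\ii,\ii'}$. For a crystallographic root system, $K$ is the identity and $\Phi=R_{\ii,\ii'}$.

For any finite Coxeter group and any two reduced words of $w_0$, composing these maps along a chain of braid moves gives a real-analytic lifting.
\end{thm}

\begin{example}[$A_2$-type]
Here $\Theta_\ii(v)=\big(\frac1{v_1+v_3},\frac{v_1+v_3}{v_1v_2},\frac{v_1}{v_3(v_1+v_3)}\big)$, and
$$\Phi(t)=\Big(\frac1{v_2},\frac1{v_3},\frac{v_3}{v_1v_2}\Big)=\Big(\frac{t_2t_3}{t_1+t_3},\ t_1+t_3,\ \frac{t_1t_2}{t_1+t_3}\Big).$$
\end{example}

\begin{example}[$I_2(5)$-type]\label{ex:five}
Here $\lambda_1=\lambda_2=\tau=\frac{1+\sqrt5}2$. For all $a_1,a_2>0$, the single map $K\circ\Phi$ sends the vector of independent variables
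$$\big(\gamma_{a_1},\ \gamma_{\tau a_1+a_2},\ \gamma_{\tau a_1+\tau a_2},\ \gamma_{a_1+\tau a_2},\ \gamma_{a_2}\big)$$
to a vector of independent gamma variables with the same parameters in reverse order. This is the only non-crystallographic braid move in $H_3$ and $H_4$.
\end{example}

\subsection{The crystallographic restriction}

A real-analytic function is \emph{Noetherian} if, near each point, it belongs to a finite family of real-analytic functions whose partial derivatives are polynomials in the members of the family \cite{GK}. Powers, exponentials, logarithms and solutions of algebraic ordinary differential equations at non-singular points are Noetherian. The class is stable under sums, products, division by non-vanishing functions, composition and the implicit function theorem.

\begin{thm}[Crystallographic restriction]\label{thm:restriction}
Let $\ii$ and $\ii'$ differ by one braid move of order $m\notin\{2,3,4,6\}$. Then no lifting of $\rho_{\ii,\ii'}$ is subtraction-free, and no lifting with constant Jacobian is Noetherian.

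In particular, all the maps $\rho_{\ii,\ii'}$ of $W$ admit subtraction-free liftings if and only if $W$ is a Weyl group.
\end{thm}

The lifting is allowed to mix all $\ell$ coordinates. The theorem rests on the next one. The \emph{rational hull} of a subset of $\R^n$ is the smallest linear subspace which contains it and is spanned by rational vectors.

\begin{thm}[Gamma identities are defined over $\Q$]\label{thm:rational}
Let $a,a'\in\R_{>0}^n$, and let $R$ be a diffeomorphism of $\R_{>0}^n$ with $R(\gamma_{ha})\eqlaw\gamma_{ha'}$ for all $h>0$. Assume one of the following:
\begin{itemize}
\item[(i)] $R$ is subtraction-free;
\item[(ii)] $R$ is Noetherian and has constant Jacobian.
\end{itemize}
Then $R(t)^{c'}/t^{c}$ is constant for every $(c,c')$ in the rational hull of $(a,a')\in\R^{2n}$. If moreover $c$ and $c'$ have positive entries, then $R(\gamma_c)\eqlaw\gamma_{c'}$.
\end{thm}

\begin{example}[$I_2(5)$-type]
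A subtraction-free lifting $p=R(t)$ in example \ref{ex:five} would still work after replacing $\tau$ by any positive number. The ratio $p_3p_4/(t_2t_3)$ would then be constant, so that $u'_3+u'_4=u_2+u_3$ for $u'=\rho_{\ii,\ii'}(u)$. But $u'_3+u'_4=u_4+u_5$ on an open cone, by \eqref{eq:cone}.
\end{example}

\subsection{Lukacs' theorem in all Lie types}

\begin{thm}[Characterization of the gamma laws]\label{thm:lukacs}
Assume that $G$ has no factor of type $A_1$, and let $g$ be a random element of $U_{>0}$. The following are equivalent.
\begin{itemize}
\item[(a)] For every reduced word of $w_0$, the Lusztig parameters of $g$ are independent, and none of them is almost surely constant.
\item[(b)] There are $\mu\in C$ and constants $c_i>0$ such that, for every reduced word $\ii$ of $w_0$, the Lusztig parameters $t_k$ of $g$ satisfy $(c_{i_k}t_k)_k\eqlaw\gamma_{b_\ii(\mu)}$.
\end{itemize}
\end{thm}

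No density and no moment is assumed. Up to conjugation by the torus, the laws $\Gamma_\mu$ of \cite{Chh} are thus the only non-degenerate laws which factorize in all charts.

\section{Transition maps with real exponents}
\label{sec:transition}

\subsection{Volume and weight}

\begin{lemma}\label{lem:density}
A diffeomorphism $R$ satisfies (L1) if and only if $\wt_{\ii'}\circ R=\wt_\ii$ and $R$ preserves the measure $e^{-|t|}dt/t$.
\end{lemma}
\begin{proof}
The vector $b_{\ii'}(\mu)$ is a permutation of $b_\ii(\mu)$. With $p=R(t)$, condition (L1) therefore reads
$$|J|\,e^{|t|-|p|}\exp\langle\wt_{\ii'}(p)-\wt_\ii(t),\mu\rangle=1$$
for all $\mu$ in the open set $C$.
\end{proof}

\begin{lemma}\label{lem:Theta}
The map $\Theta_\jj$ is a diffeomorphism of $\R_{>0}^n$ with subtraction-free inverse. It preserves $dv/v$, and $\wt_\jj\circ\,\Theta_\jj=-\wt_\jj$.
\end{lemma}
\begin{proof}
We argue by induction on $n$, and write $t_1=1/S$. By \eqref{eq:step}, $1/z_{k-2}-1/z_k=t_1v'_k$ for odd $k\geq3$, and the last $z_k$ is $1$. Hence the step $v\mapsto(t_1,v')$ is inverted by
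$$\frac1{z_k}=1+t_1\sum_{l>k,\ l\text{ odd}}v'_l,\qquad v_1=\frac{z_1}{t_1},$$
together with \eqref{eq:step}.

For the volume, the even coordinates are only multiplied by functions of the odd ones. Put $Z_k=Sz_k$. The odd coordinates are the increments of the sequence $(Z_k)$. The numbers $t_1$ and $t_1^2v'_k$, for odd $k\geq3$, are the increments of the sequence $(1/Z_k)$ read backwards, and their product is $\prod_{k\text{ odd}}v_k/Z_k^2$. The ordinary Jacobian of $(Z_k)\mapsto(1/Z_k)$ is $\pm\prod Z_k^{-2}$. So the step has logarithmic Jacobian $\pm1$.

For the weight, write $\beta_k=\beta^\vee_{\jj,k}$ and insert \eqref{eq:step} into $\sum_{k\geq2}\beta_k\log v'_k$. For odd $k\geq3$, either $z_k=1$ or the coefficient of $\log z_k$ vanishes by \eqref{eq:recurrence}. What remains is $\beta_1\log z_1$, and $z_1=v_1t_1$. Thus
$$\sum_{k\geq2}\beta_k\log v'_k=\wt_\jj(v)+\beta_1\log t_1 .$$
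The coroots of the word $(j_2,\dots,j_n)$ are the $s_{j_1}\beta_k$, $k\geq2$. By induction, the left side equals $-\sum_{k\geq2}\beta_k\log t_k$, where $t=\Theta_\jj(v)$.
\end{proof}

\begin{proposition}\label{prop:Phi}
The map $\Phi$ is a diffeomorphism, and $\Phi$ and $\Phi^{-1}$ are subtraction-free. It preserves $dt/t$, and $\wt_{\ii'}\circ\,\Phi=\wt_\ii$. For a crystallographic root system, $\Phi=R_{\ii,\ii'}$.
\end{proposition}
\begin{proof}
Everything but the weight and the last claim is immediate from lemma \ref{lem:Theta} and \eqref{eq:Phi}. Let $p=\Phi(t)$. We have $\beta^\vee_{\ii',k}=s_1\beta^\vee_{k+1}$ for $k<m$, and $\beta^\vee_{\ii',m}=\alpha_1^\vee$. Therefore
$$\wt_{\ii'}(p)=-\sum_{k\geq2}s_1\beta_k^\vee\log v_k-\alpha_1^\vee\Big(\log v_1+\sum_{k\geq2}\alpha_1(\beta_k^\vee)\log v_k\Big)=-\wt_\ii(v)=\wt_\ii(t).$$

Now work in $G$. Let $\bar s_i$ be the image of $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ in the $i$-th copy of $SL_2$, and put $Y(Z)=y_i(1/Z)Z^{\alpha_i^\vee}$. Computations in $SL_2$, and the fact that $x_j$ commutes with $y_i$ for $j\neq i$, give
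\begin{gather*}
x_i(v)\bar s_i=Y(v)\,x_i(-1/v),\qquad x_j(v)Y(Z)=Y(Z)\,x_j(vZ^{\lambda_j}),\\
x_i(v)Y(Z)=Y(Z+v)\,x_i\Big(\frac v{Z(Z+v)}\Big).
\end{gather*}
Put $g(v)=x_{j_n}(v_n)\cdots x_{j_1}(v_1)$ and $i=j_1$. Move $Y$ to the left with these rules, and then move $S^{\alpha_i^\vee}$ back to the right. The result is
$$g(v)\bar s_i=y_i(1/S)\ x_{j_n}(v'_n)\cdots x_{j_2}(v'_2)\ S^{\alpha_i^\vee}x_i(-1/v_1).$$
Since $\jj$ is reduced, conjugation by $(\bar s_{j_2}\cdots\bar s_{j_n})^{-1}$ keeps the last two factors in $B^+$. By induction,
\begin{equation}\label{eq:gauss}
g(v)\,\bar s_{j_1}\cdots\bar s_{j_n}\in y_\jj(\Theta_\jj(v))\,B^+ .
\end{equation}
Take $\jj=\ii$ and $v=\Theta_\ii^{-1}(t)$, so that $g(v)\bar w_0\in y_\ii(t)B^+$. Let $\bar w=\bar s_{i_2}\cdots\bar s_{i_m}$. We have $\bar w^{-1}x_1(v_1)\bar w\in B^+$, so \eqref{eq:gauss} for the word $(i_2,\dots,i_m)$ gives $g(v)\bar w\in y\,B^+$, with $y=y_{i'_1}(p_1)\cdots y_{i'_{m-1}}(p_{m-1})$. As $w_0=ws_{i'_m}$,
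$$y^{-1}y_\ii(t)\in N\cap B^+\bar s_{i'_m}B^+=y_{i'_m}(\C^*).$$
Hence $\Phi$ and $R_{\ii,\ii'}$ have the same first $m-1$ coordinates. Both preserve the weight, the latter by \eqref{eq:chhaibi} and lemma \ref{lem:density}, so their last coordinates also agree.
\end{proof}

\subsection{The path model}
\label{sec:paths}

We use two facts about the Pitman transforms $\Pc_i\pi(t)=\pi(t)-\inf_{s\leq t}\alpha_i(\pi(s))\,\alpha_i^\vee$ of paths starting at $0$. They satisfy the braid relations \cite{BBO1}. Moreover, the string parameters $-\inf\alpha_{i_k}(\Pc_{i_{k-1}}\cdots\Pc_{i_1}\pi)$ for one reduced word of $w_0$ are a fixed function of those for any other \cite[Theorem 3.12]{BBO2}.

\begin{lemma}\label{lem:extend}
The vector $u_\ii(\eta)$ is unchanged if one prepends to $\eta$ a segment with direction in $-\overline C$, or appends a segment with direction in $\overline C$.
\end{lemma}
\begin{proof}
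Along the prepended segment every $\alpha_i$ is non-increasing. So it affects no infimum, and each $\Fc_i$ leaves it unchanged. For an appended segment of direction $e$, we claim that $\eta_k$ is extended by a segment of direction $s_{i_k}\cdots s_{i_1}e$. Indeed $\alpha_{i_{k+1}}$ is non-decreasing in that direction. So the segment affects no earlier infimum, and $\Fc_{i_{k+1}}$ reflects its direction by $s_{i_{k+1}}$.
\end{proof}

\begin{proof}[Proof of proposition \ref{prop:rho}]
The $\Fc_i$ commute with translations, and translating a path by $x$ subtracts $\alpha_{i_k}(x)$ from $u_k$. Let $\eta^*(t)=\eta(T-t)-\eta(T)$. For paths starting at $0$ we have $\Fc_i\eta=(\Pc_i\eta^*)^*$, so the $\Fc_i$ satisfy the braid relations. This will give the statement about blocks. From $\eta_k(T)=s_{i_k}\eta_{k-1}(T)-u_k\alpha_{i_k}^\vee$ we get
$$w_0\,\eta_\ell(T)=\eta(T)+\sum_ku_k\beta^\vee_{\ii,k},$$
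so the last sum does not depend on $\ii$.

The string parameters of $\eta^*$ are the numbers $u_k+\alpha_{i_k}(\eta_{k-1}(T))$. Given $\eta(T)$, they are in triangular bijection with the $u_k$. Hence $u_\ii$ determines $u_{\ii'}$ among paths with given endpoints. By lemma \ref{lem:extend}, any two paths can be extended so as to have the same endpoints. So $u_\ii$ determines $u_{\ii'}$ among all paths.

Paths starting at $0$ have $u_\ii\geq0$. Let us show that they realize every $u\geq0$. Let $\pi$ start at $0$, put $I(t)=-\inf_{s\leq t}\alpha_i(\pi(s))$, and suppose that $-\alpha_i(\pi(T))=I(T)\geq c\geq0$. The path $\eta=\pi+(I-c)^+\alpha_i^\vee$ satisfies $\inf_{s\geq t}\alpha_i(\eta(s))=\max(I(t),c)-2c$. Hence $\inf\alpha_i(\eta)=-c$ and $\Fc_i\eta=\pi$. Start from the half-line of direction $w_0\mu$, with $\mu\in C$, and apply this construction with $(i,c)=(i_\ell,u_\ell),\dots,(i_1,u_1)$ in turn. Before the step $(i_k,u_k)$, the path is eventually linear with direction $s_{i_k}\cdots s_{i_1}\mu$, on which $\alpha_{i_k}$ is negative. So the hypothesis holds at every step if $T$ is large.

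By translation every $u\in\R^\ell$ is realized, and $\rho_{\ii,\ii'}$ commutes with adding a constant to all coordinates. It also maps $\R_{\geq0}^\ell$ onto itself. Therefore it preserves the minimum.
\end{proof}

\begin{proposition}\label{prop:trop}
For every dihedral group, $\rho_{\ii,\ii'}=[\Phi]_\trop$.
\end{proposition}
\begin{proof}
Fix $\mu\in C$ and put $d_k=s_{i_k}\cdots s_{i_1}\mu$. Then $d_0\in C$, $d_m\in-C$, and $\alpha_{i_k}(d_k)<0<\alpha_{i_k}(d_{k-1})$ for $1\leq k\leq m$. A \emph{zigzag of order $k$} is a concatenation of non-trivial segments with directions $d_m,d_{m-1},\dots,d_k$, in this order. For $k<l\leq m$, its corner $l$ joins the directions $d_l$ and $d_{l-1}$. The \emph{level} $v_l$ is the value of $\alpha_{i_l}$ at that corner.

Let $\eta$ be a zigzag of order $k<m$ and let $i=i_{k+1}$. The local minima of $\alpha_i(\eta)$ are the corners $l=k+1,k+3,\dots$. For such $l$ put $\underline v_l=\min(v_{k+1},v_{k+3},\dots,v_l)$, and let $\underline v$ be the last of these minima. Then $\inf\alpha_i(\eta)=\underline v$.

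The future infimum of $\alpha_i(\eta)$ is locally constant except in two places. One is the whole last segment. The other is the initial part of the segment leaving a corner $l=k+3,k+5,\dots$, for as long as $\alpha_i(\eta)<\underline v_{l-2}$. This part may be empty, and it is never the whole segment. In these places $\Fc_i$ turns the direction $d_{l-1}$ into $s_id_{l-1}=d_l$, and elsewhere it only translates the path. Hence $\Fc_i\eta$ is a zigzag of order $k+1$, with levels
\begin{align*}
v'_l&=v_l+\lambda_{i_l}(\underline v_{l-1}-\underline v)&&(l=k+2,k+4,\dots),\\
v'_l&=v_l-(\underline v_l-\underline v)-(\underline v_{l-2}-\underline v)&&(l=k+3,k+5,\dots).
\end{align*}
This is the tropicalization of \eqref{eq:step}.

It follows that $u_\ii(\eta)=[\Theta_\ii]_\trop(v)$ for a zigzag of order $0$. By lemma \ref{lem:extend} we may delete its last segment before computing $u_{\ii'}(\eta)$. This leaves a zigzag of order $1$, so the first $m-1$ coordinates of $u_{\ii'}(\eta)$ are $[\Theta_{(i_2,\dots,i_m)}]_\trop(v_2,\dots,v_m)$. They agree with those of $[\Phi]_\trop(u_\ii(\eta))$. The last coordinates agree too, because both maps preserve $\sum u_k\beta_k^\vee$.

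It remains to realize every $v\in\R^m$ by a zigzag of order $0$. If $r_l$ is the duration of the segment of direction $d_l$, then
$$v_l-v_{l+2}=r_{l+1}\,\alpha_{i_l}(d_{l+1})+r_l\,\alpha_{i_l}(d_l)\qquad(1\leq l\leq m-2).$$
The first coefficient is positive and the second is negative. Solving successively for $r_2,r_3,\dots$ gives positive durations when $r_1$ is large. A translation then adjusts $v_1$ and $v_2$.
\end{proof}

\begin{lemma}[Linear invariants]\label{lem:invariants}
In a dihedral group, suppose that $\langle c',\rho_{\ii,\ii'}(u)\rangle=\langle c,u\rangle$ for all $u\in\R_{>0}^m$. Then $(c,c')=(b_\ii(\mu),b_{\ii'}(\mu))$ for some $\mu\in\afrak$.
\end{lemma}
\begin{proof}
If $v_k\leq v_{k+2}$ for all $k$, all the $z_k$ tropicalize to $0$ at every step, and $[\Theta_\jj]_\trop(v)=-v$. Hence, on the cone where $u_k\geq u_{k+2}$ for all $k$,
\begin{equation}\label{eq:cone}
\rho_{\ii,\ii'}(u)=\Big(u_2,\dots,u_m,\ u_1+\sum_{k\geq2}\alpha_1(\beta_k^\vee)u_k\Big).
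\end{equation}
The last coroots of $\ii$ and $\ii'$ are $\alpha_2^\vee$ and $\alpha_1^\vee$. After subtracting a pair $(b_\ii(\mu),b_{\ii'}(\mu))$, we may thus assume that $c_m=c'_m=0$. Now \eqref{eq:cone} gives $c_1=0$ and $c_k=c'_{k-1}$ for $k\geq2$. Exchanging the two words gives $c'_1=0$ and $c'_k=c_{k-1}$. So $c=c'=0$.
\end{proof}

\section{Construction of the liftings}
\label{sec:existence}

\begin{proof}[Proof of theorem \ref{thm:existence}]
We start with a dihedral group, and write $\rho=\rho_{\ii,\ii'}$. In the coordinates $y=-\log p$, proposition \ref{prop:Phi} gives $\nu_\varepsilon=e^{-V_\varepsilon(y)}dy$ for $\varepsilon=0,1$, with
$$V_0(y)=|\Phi^{-1}(e^{-y})|,\qquad V_1(y)=|e^{-y}| .$$
In the crystallographic case, $\Phi=R_{\ii,\ii'}$ preserves $e^{-|t|}dt/t$ by lemma \ref{lem:density}. Then $\nu_0=\nu_1$ and $K$ is the identity.

\emph{Step 1: bounds.} Both $V_0$ and $V_1$ are subtraction-free in $p$. By propositions \ref{prop:rho} and \ref{prop:trop}, both tropicalize to $\min y=\min_ky_k$. So there is $A>0$ with
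\begin{equation}\label{eq:Vbound}
A^{-1}e^{-\min y}\leq V_\varepsilon(y)\leq Ae^{-\min y}.
\end{equation}
Put $\omega=\sum y_k\beta^\vee_{\ii',k}$, and use $(\omega,y_2,\dots,y_{m-1})$ as linear coordinates. All the coroots are positive on a fixed $\mu\in C$, so $\|y\|$ is at most a constant times $\|\omega\|+\max(0,-\min y)$. Hence there are $A_1,A_2>0$ such that
\begin{equation}\label{eq:coercive}
V_\varepsilon(y/h)\geq A_1\|y\|-A_2\|\omega\|\qquad(0<h\leq1).
\end{equation}

\emph{Step 2: the correction.} For $2\leq k\leq m-1$, let
\begin{equation}\label{eq:H}
H^\varepsilon_k(y)=\frac{\int_{x_k\leq y_k}e^{-V_\varepsilon}\,dx_k\cdots dx_{m-1}}{\int e^{-V_\varepsilon}\,dx_k\cdots dx_{m-1}},
\end{equation}
where $V_\varepsilon$ is evaluated at $(\omega,y_2,\dots,y_{k-1},x_k,\dots,x_{m-1})$. Put $H^\varepsilon=(\omega,H^\varepsilon_2,\dots,H^\varepsilon_{m-1})$. In logarithmic coordinates, $K=(H^1)^{-1}\circ H^0$.

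If $f$ is subtraction-free, $y\mapsto f(e^{-y})$ extends holomorphically to a strip around $\R^m$, and $f(e^{-y-i\theta})/f(e^{-y})=1+O(\|\theta\|)$ uniformly in $y$. Indeed this property passes to products and powers, and to sums by convexity. So $\Re V_\varepsilon(y+i\theta)\geq V_\varepsilon(y)/2$ for small $\theta$. With \eqref{eq:coercive}, and after the substitution $x_k=y_k-s$ in the numerator, the integrals in \eqref{eq:H} are therefore real-analytic. The map $H^\varepsilon$ is triangular with positive diagonal derivatives. It is thus a real-analytic diffeomorphism from $\R^m$ onto $\afrak\times(0,1)^{m-2}$.

By construction, $H^\varepsilon$ sends $\nu_\varepsilon$ to the product of its $\omega$-marginal and of Lebesgue measure. The two marginals coincide. Indeed, since $\Phi$ preserves the weight, their Laplace transforms on $C$ are
$$\int e^{-\langle\omega,\mu\rangle}d\nu_0=\Gamma(b_\ii(\mu))=\Gamma(b_{\ii'}(\mu))=\int e^{-\langle\omega,\mu\rangle}d\nu_1 .$$
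So $K$ sends $\nu_0$ to $\nu_1$ and fixes the weight. By lemma \ref{lem:density}, $K\circ\Phi$ satisfies (L1).

\emph{Step 3: the tropical limit.} We know that $\Phi_h\to\rho$ uniformly and that $\rho$ preserves $\R_{>0}^m$. It is therefore enough to prove that $\tilde y^h=K_h(y^h)\to y$ whenever $y^h\to y\in\R_{>0}^m$ as $h\to0$.

The map $K_h$ is given by the construction of step 2, applied to the densities $e^{-V_\varepsilon(\cdot/h)}$. By \eqref{eq:Vbound}, both densities tend locally uniformly to $1$ where $\min y>0$ and to $0$ where $\min y<0$. By \eqref{eq:coercive}, they are dominated by an integrable function on each slice.

The points $y^h$ and $\tilde y^h$ have the same $\omega$. Suppose that $\tilde y^h_j\to y_j$ for $2\leq j<k$. Consider the slice of $\R_{>0}^m$ obtained by freezing $\omega,y_2,\dots,y_{k-1}$ at their limits. It is bounded, convex and relatively open, and it contains $y$. By dominated convergence, the two conditional distribution functions of the $k$-th coordinate converge pointwise to the one for the uniform law on this slice. The limit is continuous, and strictly increasing near $y_k$. Since $y^h_k$ and $\tilde y^h_k$ are quantiles of the same order, $\tilde y^h_k\to y_k$. Induction on $k$ gives (L2).

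\emph{Step 4: general groups.} Consider a braid move in the letters $i,j$, placed after a prefix with product $w$. The parameters in the block are the dihedral parameters for $w^{-1}\mu$, and $w^{-1}\mu$ is positive on $\alpha_i$ and $\alpha_j$. Apply $K\circ\Phi$ to the block and fix the other coordinates. By proposition \ref{prop:rho}, this is a lifting of the move. Conditions (L1) and (L2) are stable under composition.
\end{proof}

\section{Proof of the crystallographic restriction}
\label{sec:rigidity}

The idea is to view $R$ as one solution of a finite system of algebraic differential equations. The nearby solutions also have an invariant monomial, but its value could depend on the solution. We show that it does not. The invariance is then an identity on an algebraic variety, where it splits along a basis over $\Q$.

\begin{proof}[Proof of theorem \ref{thm:rational}]
Write $p=R(t)$. The hypothesis says that
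$$|J|\,e^{|t|-|p|}\big(p^{a'}/t^a\big)^h=\Gamma(ha')/\Gamma(ha)\qquad(h>0).$$
Hence there are constants $\kappa,\kappa'>0$ such that
\begin{equation}\label{eq:two}
p^{a'}/t^a=\kappa,\qquad |J|\,e^{|t|-|p|}=\kappa' .
\end{equation}
Conversely, take any diffeomorphism of $\R_{>0}^n$ for which the two quantities in \eqref{eq:two} are constant. Integrating against $t^{ha}e^{-|t|}dt/t$ shows that its constants satisfy $\kappa'\kappa^h=\Gamma(ha')/\Gamma(ha)$ for all $h>0$. So
\begin{equation}\label{eq:kappa}
\text{the value of $\kappa$ is the same for all such diffeomorphisms.}
\end{equation}

\emph{Step 1: an algebraic variety.} There are a connected open set $\Omega\ni a$ and positive real-analytic functions $g=(g_1,\dots,g_d)$ on $\Omega$, including the $t_k$ and the $p_k$, such that
\begin{equation}\label{eq:chain}
t_k\,\partial g_j/\partial t_k=Q_{jk}(g)
\end{equation}
for some Laurent polynomials $Q_{jk}$. In case (ii) this follows from the definition, after adding constants to make the auxiliary functions positive. In case (i) we take $\Omega=\R_{>0}^n$, the $g_j$ are the subexpressions of a formula for $R$, and the $Q_{jk}$ are given by the chain rule. We keep the names $t_k$ and $p_k$ for the corresponding coordinates of $\R_{>0}^d$.

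Let $I$ be the ideal of real Laurent polynomials which vanish on $g(\Omega)$, and let $X\subset\R_{>0}^d$ be its zero set. Since $g$ is analytic and $\Omega$ is connected, $I$ is prime, also after extension of scalars to $\C$. By \eqref{eq:chain}, the vector fields $\xi_k=\sum_jQ_{jk}\,\partial/\partial x_j$ preserve $I$. Their integral curves are analytic, so those starting in $X$ stay in $X$. We choose the $Q_{jk}$ so that $\xi_kt_l=\delta_{kl}t_l$. Put
$$F=\log(p^{a'}/t^a),\qquad M_{jk}=\frac{\xi_kp_j}{p_j},\qquad D=\det(M_{jk}),$$
as functions on $\R_{>0}^d$. Differentiating \eqref{eq:two} gives
\begin{equation}\label{eq:inI}
\xi_kF\in I,\qquad \xi_kD-D\,\xi_k(|p|-|t|)\in I .
\end{equation}

\emph{Step 2: $F$ is constant on $X$ near $x^0=g(a)$.} Let $x\in X$ be close to $x^0$. The flows of the $\xi_k$ preserve $F$ on $X$, and they move $x$ in a short time to a point where $t=a$. So we may assume that $t(x)=a$. Also $D(x)\neq0$, because $D(x^0)=J(a)\neq0$.

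In case (ii), $|p|-|t|$ is constant on $\Omega$ by \eqref{eq:two}, so $\xi_k(|p|-|t|)\in I$. Subtracting $\xi_kF\in I$, we get
$$\sum_j(p_j-a'_j)M_{jk}=t_k-a_k\qquad\text{on }X .$$
Hence $p(x)=a'$, and $F(x)$ does not depend on $x$.

In case (i), modify the formula for $R$ by replacing each power $g_j=g_l^{\lambda}$ with $g_j=c_jg_l^\lambda$, where $c_j=x_j/x_l^\lambda>0$. Let $\tilde g$ be the new subexpressions and $\tilde R$ the new map. The relations expressing sums, products and constants lie in $I$, so $\tilde g(a)=x$. The chain rule does not involve the $c_j$, so $\tilde g$ also solves \eqref{eq:chain}. For $P\in I$, all derivatives of $P(\tilde g)$ thus vanish at $a$. By analyticity, $\tilde g$ maps the whole of $\R_{>0}^n$ into $X$.

By \eqref{eq:inI}, the functions $p^{a'}/t^a$ and $Je^{|t|-|p|}$ are therefore constant for $\tilde R$. The first equals $e^{F(x)}$, and the second is non-zero since $D(x)\neq0$. In particular $\tilde R$ is a local diffeomorphism. Because there is no subtraction, every ratio $\tilde g_j/g_j$ is bounded away from $0$ and $\infty$. So $\log\tilde R-\log R$ is bounded, and $\tilde R$ is proper. A proper local diffeomorphism of $\R_{>0}^n$ is a covering, hence a diffeomorphism. Now \eqref{eq:kappa} gives $e^{F(x)}=\kappa$.

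\emph{Step 3: residues.} Write $(a,a')=\sum_s\theta_s(c_s,c'_s)$, with $(c_s,c'_s)\in\Z^{2n}$ and real numbers $\theta_s$ linearly independent over $\Q$. The vectors $(c_s,c_s')$ span the rational hull of $(a,a')$. Put $f_s=p^{c'_s}/t^{c_s}$. These are regular functions on the irreducible complex variety $X_\C$ defined by $I$, and $F=\sum\theta_s\log f_s$.

The image under $g$ of any neighbourhood of $a$ is Zariski dense in $X_\C$. So there are non-singular real points arbitrarily close to $x^0$. Near such a point, $X$ is a real manifold of dimension $\dim X_\C$. By step 2, the rational form $\sum\theta_s\,df_s/f_s$ vanishes there, hence on all of $X_\C$. Its residue along a prime divisor of a smooth projective model of $X_\C$ is $\sum\theta_s\ord(f_s)$. Linear independence forces $\ord(f_s)=0$ for every $s$ and every divisor, so each $f_s$ is constant.

Thus $R(t)^{c'}/t^c$ is constant on $\Omega$ for all $(c,c')$ in the hull, and everywhere by analyticity. By \eqref{eq:two}, $R$ preserves $e^{-|t|}dt/t$ up to a constant. The last assertion of the theorem follows.
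\end{proof}

\begin{proof}[Proof of theorem \ref{thm:restriction}]
Let $R$ be a lifting of one of the two kinds, for a braid move of order $m\geq4$. Put $L=\{(b_\ii(\mu),b_{\ii'}(\mu)):\mu\in\afrak\}$. Its rational hull $\widehat L$ is the sum of the hulls of the vectors with $\mu\in C$. By theorem \ref{thm:rational}, $R(t)^{c'}/t^c$ is constant for every $(c,c')\in\widehat L$. Then (L2) gives
$$\langle c',\rho_{\ii,\ii'}(u)\rangle=\langle c,u\rangle\qquad(u\in\R_{>0}^\ell).$$

Project on the $2m$ coordinates which belong to the block of the move. The image of $L$ is the plane $L_m$ defined in the same way by the dihedral subgroup. Let the coordinates of $u$ outside the block tend to $0$. Lemma \ref{lem:invariants} shows that the image of $\widehat L$ is contained in $L_m$. So $L_m$ is the projection of a rational subspace, and it is rational.

Choose a rational vector of $L_m$ with positive entries. By \eqref{eq:recurrence}, $\lambda_1$ and $\lambda_2$ are rational. Hence $4\cos^2(\pi/m)$ is a rational algebraic integer in $[0,4)$, and $m\in\{4,6\}$.

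For the last assertion, Weyl groups have the liftings $R_{\ii,\ii'}$. Any other finite Coxeter group has two simple reflections whose product has order $m\notin\{2,3,4,6\}$, and some reduced word of $w_0$ begins with the corresponding braid.
\end{proof}

\begin{rmk}
One could try to replace each gamma variable $\gamma_b$ by $\gamma_{rb}^{1/r}$, with an exponent $r>0$ depending on the coordinate and on the word. It has the same exponential limit. This does not produce a subtraction-free lifting either. It only rescales the coroots, and $\lambda_1\lambda_2$ is a cross-ratio of the four lines $\R\beta_1^\vee,\dots,\R\beta_4^\vee$, so the proof still shows that it is rational.
\end{rmk}

\section{Proof of Lukacs' theorem in all Lie types}
\label{sec:lukacs}

\subsection{Two lemmas}

For a positive random variable $X$ and $a,c>0$, put
$$\Lambda_X(a,c)=\log\E\big(X^ae^{-cX}\big),\qquad M_X(a,c)=-\partial_c\Lambda_X(a,c)=e^{\Lambda_X(a+1,c)-\Lambda_X(a,c)}.$$
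These functions are real-analytic, and $M_X$ is the mean of $X$ under the law tilted by $X^ae^{-cX}$. The two expressions of $M_X$ give
\begin{equation}\label{eq:toda}
M_X(a+1,c)-M_X(a,c)=-\partial_c\log M_X(a,c).
\end{equation}
By convexity of $\Lambda_X$, the function $M_X$ is non-decreasing in $a$, strictly so unless $X$ is constant. For fixed $c$, one has $M_X=O(a^{3/2})$ as $a\to\infty$. Indeed, the event $X>a^{3/2}$ contributes at most $a^{3(a+1)/2}e^{-ca^{3/2}}$ to $\E(X^{a+1}e^{-cX})$, while $\E(X^ae^{-cX})$ decays at most exponentially.

We say that $X$ is \emph{of gamma type} if $rX\eqlaw\gamma_s$ for some $r,s>0$. In that case $M_X=(a+s)/(c+r)$.

\begin{lemma}\label{lem:criterion}
Let $X$ be non-constant. If $M_X(a,c)=A(a)B(c)$, or if $M_X$ is a polynomial in $a$ for every $c$, then $X$ is of gamma type.
\end{lemma}
\begin{proof}
In the second case, the growth bound gives $M_X=aB(c)+D(c)$ with $B>0$. Then \eqref{eq:toda} yields $B'=-B^2$ and $D'=-BD$. So $D/B$ is constant, and we are in the first case.

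In the first case, take $A,B>0$. Then \eqref{eq:toda} reads $(1/B)'(c)=A(a+1)-A(a)$, so both sides are equal to one positive constant. Hence $M_X=\sigma(a)/(c+r)$, with $r\geq0$ and $\sigma>0$. Thus $\E(X^ae^{-cX})$ is proportional to $(c+r)^{-\sigma(a)}$. Inverting the Laplace transform, $X$ has a density proportional to $x^{\sigma(a)-a-1}e^{-rx}$, which must be integrable.
\end{proof}

The next lemma is the classical device of Darmois and Skitovich \cite{KLR}.

\begin{lemma}\label{lem:darmois}
Let $b_1,\dots,b_n$ be pairwise non-proportional linear forms on a plane, and let $f_k$ be smooth functions with $\sum f_k(b_k(\mu))=0$ on an open set. Then $f_k^{(n-1)}(b_k(\mu))=0$ on that set, for every $k$.
\end{lemma}
\begin{proof}
Differentiate once along the kernel of each of the other forms.
\end{proof}

\subsection{Rank two}

\begin{proposition}\label{prop:ranktwo}
Consider a root system of rank two with $m\in\{3,4,6\}$. Let $t_1,\dots,t_m$ be independent, positive and non-constant. If $p=R_{\ii,\ii'}(t)$ has independent coordinates, then every $t_k$ is of gamma type.
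\end{proposition}
\begin{proof}
Put $q_k=p_{m+1-k}$ and $b_k=\langle\beta_k^\vee,\mu\rangle$. The colour of $q_k$ is that of $t_k$ when $m$ is even, and the other one when $m=3$. Three kinds of functions take the same value in both charts:
\begin{itemize}
\item the monomial $\prod t_k^{b_k}=\prod q_k^{b_k}$, by proposition \ref{prop:Phi};
\item the sum of the parameters of a given colour;
\item the sum of the products of a parameter of colour $1$ with a later parameter of colour $2$.
\end{itemize}
The last two are the matrix entries of the homomorphism from $U$ to $SL_3$ which sends the Chevalley generators to $E_{12}$ and $E_{23}$. It exists because these matrices satisfy the Serre relations for $m\geq3$.

For $\mu\in C$ and $c_1,c_2>0$, tilt the probability by $\prod t_k^{b_k}e^{-c_{i_k}t_k}$. This bounded function factorizes in both charts. So the $t_k$ remain independent, and so do the $q_k$.

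\emph{Step 1: proportional means.} Let $c$ and $c'$ be the constants attached to the colours of $t_k$ and $q_k$. Compute the normalizing constant in both charts and apply lemma \ref{lem:darmois}. We find that $\Lambda_{q_k}(a,c')-\Lambda_{t_k}(a,c)$ is a polynomial in $a$. Hence so is $\log M_{q_k}(a,c')-\log M_{t_k}(a,c)$. The latter is $O(\log a)$, so it is constant:
\begin{equation}\label{eq:prop}
M_{q_k}(a,c')=\kappa_k\,M_{t_k}(a,c),\qquad\kappa_k\text{ independent of }a .
\end{equation}
For $m=3$, the numbers $c$ and $c'$ vary independently. Fixing $c'$, we conclude by lemma \ref{lem:criterion}.

From now on $m$ is even, so that $c=c'$ and $\kappa_k=\kappa_k(c_{i_k})$. Write $M_k=M_{t_k}(b_k,c_{i_k})$. Taking tilted expectations of the other invariants gives
\begin{gather}
\sum_{k\text{ odd}}(\kappa_k-1)M_k=0,\qquad\sum_{k\text{ even}}(\kappa_k-1)M_k=0,\label{eq:lin}\\
\sum_{j\text{ odd},\ k\text{ even}}\varepsilon_{jk}M_jM_k=0,\qquad
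\varepsilon_{jk}=\begin{cases}1&\text{if }j<k,\\-\kappa_j\kappa_k&\text{if }j>k.\end{cases}\label{eq:bilin}
\end{gather}
Call a colour \emph{good} if all the $t_k$ of that colour are of gamma type.

\emph{Step 2: if $\kappa_k\not\equiv1$, then $m=6$ and the colour of $k$ is good.} Take $c$ in an interval where $\kappa_k(c)\neq1$. No $M_j$ is constant in $a$. By lemma \ref{lem:darmois}, the relevant sum in \eqref{eq:lin} must therefore have three non-zero terms, and the three functions $M_{t_j}$ are affine in $a$. By analyticity this holds for all $c$, and lemma \ref{lem:criterion} applies.

\emph{Step 3: some colour is good, and both are if $m=4$.} By step 2 we may assume that all $\kappa_k\equiv1$. The matrix $\varepsilon_{jk}={\rm sign}(k-j)$, of size $m/2$, is then invertible. Fix $\mu$. The vectors $(M_j)_{j\text{ odd}}$, as $c_1$ varies, and the vectors $(M_k)_{k\text{ even}}$, as $c_2$ varies, span two non-zero subspaces. By \eqref{eq:bilin}, their dimensions add up to at most $m/2$. So one of them is a line, and both are if $m=4$.

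Being a line is a closed condition on $\mu$. For one colour at least, and for both if $m=4$, it therefore holds on an open set. On that set, $\partial_c\log M_{t_j}(b_j,c)$ is the same for all $j$ of that colour. By lemma \ref{lem:darmois} and analyticity, $\partial_a\partial_c\log M_{t_j}=0$. Lemma \ref{lem:criterion} shows that the colour is good.

\emph{Step 4: both colours are good if $m=6$.} Suppose that the odd colour is good. By step 2 we may assume that $\kappa_k\equiv1$ for even $k$. For odd $j$ we have $M_j=(b_j+s_j)/(c_1+r_j)$. By \eqref{eq:prop} and lemma \ref{lem:criterion}, $q_j$ is also of gamma type, so $\kappa_j(c_1)\to1$ as $c_1\to\infty$. Multiply \eqref{eq:bilin} by $c_1$ and let $c_1\to\infty$. We get
$$A_2(\mu)M_2+A_4(\mu)M_4+A_6(\mu)M_6=0,$$
where the $A_k$ are affine functions. By \eqref{eq:recurrence}, $b_3=b_1+b_5$, so their linear parts are $-2b_5$, $2b_1$ and $2b_3$. In particular $A_k$ is not constant along $\ker b_k$.

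Let $\partial_k$ be a derivative along $\ker b_k$. The operator $\partial_4^2\partial_6^2$ kills the last two terms. It turns the first into a non-zero multiple of $A_2\,\partial_a^4M_2$ plus a multiple of $\partial_a^3M_2$. Applying $\partial_2$ then gives $\partial_a^4M_2=0$. The same argument applies to $M_4$ and $M_6$, so the even colour is good by lemma \ref{lem:criterion}. If instead the even colour is known to be good, we argue in the same way with $b_4=b_2+b_6$.
\end{proof}

\subsection{Arbitrary rank}

\begin{proof}[Proof of theorem \ref{thm:lukacs}]
Clearly (b) implies (a). Assume (a). For each $i$, choose $j$ such that $s_is_j$ has order $m\geq3$. There are two reduced words of $w_0$ which begin with the braids $(i,j,i,\dots)$ and $(j,i,j,\dots)$ of length $m$, and which agree afterwards. By proposition \ref{prop:ranktwo}, in the first of these charts $c_it_1\eqlaw\gamma_{a_i}$ for some $a_i,c_i>0$.

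Define $\mu\in C$ by $\langle\alpha_i^\vee,\mu\rangle=a_i$. Let $\nu$ be the law described in (b) for these constants. It is well defined by \eqref{eq:chhaibi}, since rescaling the parameters according to their colours is a conjugation by the torus. It has a smooth positive density on $U_{>0}$, so the law of $g$ can be written $f\nu$ with $f$ a distribution.

In the chart chosen for $i$, both laws are products, and they have the same first factor. Hence $\partial f/\partial t_1=0$. Now $\partial/\partial t_1$ is the vector field which generates left multiplication by $x_i$. These fields, for all $i$, generate the Lie algebra of right-invariant vector fields on $U(\R)$. So $f$ is killed by every such field. As $U_{>0}$ is open and connected, $f$ is constant, and $g$ has law $\nu$.
\end{proof}

\section{Some open questions}

\begin{question}
In types $H_3$ and $H_4$, the lifting of theorem \ref{thm:existence} may depend on the chain of braid moves. Is there a lifting of the move of order $5$ for which, together with Lusztig's map of type $A_2$, all chains give the same result? By theorem \ref{thm:restriction}, it cannot be subtraction-free.
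\end{question}

\begin{question}
Is there a real-analytic lifting with Jacobian $\pm1$ when $m\notin\{2,3,4,6\}$? It would preserve $|t|$, as Lusztig's maps do, and it would not be Noetherian. In the other direction, can a lifting with non-constant Jacobian be Noetherian?
\end{question}

\begin{thebibliography}{KLPW25}

\bibitem[Ax71]{Ax} J. Ax. On Schanuel's conjectures. \emph{Ann. of Math.} 93 (1971), 252--268.

\bibitem[BBO05]{BBO1} Ph. Biane, Ph. Bougerol and N. O'Connell. Littelmann paths and Brownian paths. \emph{Duke Math. J.} 130 (2005), 127--167.

\bibitem[BBO09]{BBO2} Ph. Biane, Ph. Bougerol and N. O'Connell. Continuous crystal and Duistermaat--Heckman measure for Coxeter groups. \emph{Adv. Math.} 221 (2009), 1522--1583.

\bibitem[BZ97]{BZ} A. Berenstein and A. Zelevinsky. Total positivity in Schubert varieties. \emph{Comment. Math. Helv.} 72 (1997), 128--166.

\bibitem[Chh14]{Chh} R. Chhaibi. Beta-gamma algebra identities and Lie-theoretic exponential functionals of Brownian motion. arXiv:1404.7029.

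\bibitem[GK98]{GK} A. Gabrielov and A. Khovanskii. Multiplicity of a Noetherian intersection. In \emph{Geometry of differential equations}, Amer. Math. Soc. Transl. Ser. 2, 186 (1998).

\bibitem[KLPW25]{KLPW} B. Ko{\l}odziejek, G. Letac, M. Piccioni and J. Weso{\l}owski. Probability laws associated to the independence preserving quadrirational Yang--Baxter maps -- the ultimate case. arXiv:2501.17007.

\bibitem[KLR73]{KLR} A. M. Kagan, Yu. V. Linnik and C. R. Rao. \emph{Characterization problems in mathematical statistics}. Wiley, 1973.

\bibitem[Kno57]{Kno} H. Knothe. Contributions to the theory of convex bodies. \emph{Michigan Math. J.} 4 (1957), 39--52.

\bibitem[Lam18]{Lam} Ph. Lampe. On the approximate periodicity of sequences attached to non-crystallographic root systems. \emph{Exp. Math.} 27 (2018).

\bibitem[Luk55]{Luk} E. Lukacs. A characterization of the gamma distribution. \emph{Ann. Math. Statist.} 26 (1955), 319--324.

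\bibitem[Lus94]{Lus} G. Lusztig. Total positivity in reductive groups. In \emph{Lie theory and geometry}, Progr. Math. 123 (1994), 531--568.

\bibitem[MO24]{MO} J. Machacek and N. Ovenhouse. Discrete dynamical systems from real valued mutation. \emph{Exp. Math.} 33 (2024).

\bibitem[MY01]{MY} H. Matsumoto and M. Yor. A relationship between Brownian motions with opposite drifts via certain enlargements of the Brownian filtration. \emph{Osaka J. Math.} 38 (2001), 383--398.

\bibitem[Ros52]{Ros} M. Rosenblatt. Remarks on a multivariate transformation. \emph{Ann. Math. Statist.} 23 (1952), 470--472.

\bibitem[SU24]{SU} M. Sasada and R. Uozumi. Yang--Baxter maps and independence preserving property. \emph{Electron. J. Probab.} 29 (2024).

\end{thebibliography}

\end{document}
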